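# A short proof of the Ketsetzis–Salamon theorem on the Iwasawa manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketsetzis and Salamon proved that the space of oriented left-invariant complex structures on the complex Heisenberg group has the homotopy type of the disjoint union of a point and a 2-sphere. We give a short, self-contained proof. When a complex structure on $\mathbb R^4$ is recorded by its $(2,0)$-form, integrability becomes one linear equation in that form, and a single formula deforms both components. The classification of the orthogonal complex structures, due to Abbena, Garbiero and Salamon, follows from the same argument.

## 1. Introduction

Let $\mathfrak g=V\oplus Z$, with $V=\mathbb C^2$ and $Z=\mathbb C$, be the real Lie algebra of the complex Heisenberg group. Its coordinates $\omega^1=e^1+ie^2$, $\omega^2=e^3+ie^4$, $\omega^3=e^5+ie^6$ satisfy
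$$d\omega^1=d\omega^2=0,\qquad d\omega^3=\Omega:=\omega^1\wedge\omega^2 .$$
Equivalently, $Z$ is central and $[v,w]=-\Omega(v,w)\in Z$ for $v,w\in V$.

An invariant complex structure on the Iwasawa manifold is a real endomorphism $J$ of $\mathfrak g$ with $J^2=-1$ and
$$[Jx,Jy]=[x,y]+J[Jx,y]+J[x,Jy].\tag{1}$$
Condition (1) says that the differential of each $(1,0)$-form has no $(0,2)$-part. Multiplication by $i$ is one solution, denoted $J_0$.

Let $\mathcal C$ be the space of solutions that induce the same orientation as $J_0$. Let $\mathcal H\subset\mathcal C$ consist of those that are orthogonal for the metric $\sum e^k\otimes e^k$.

**Theorem.** *The space $\mathcal H$ is the disjoint union of $\{J_0\}$ and a 2-sphere, and it is a strong deformation retract of $\mathcal C$. In particular, $\mathcal C$ has the homotopy type of $\{\mathrm{point}\}\sqcup S^2$.*

### Previous work

The description of $\mathcal H$ is due to Abbena, Garbiero and Salamon [1]. The homotopy equivalence $\mathcal C\simeq\mathcal H$ is the main theorem of Ketsetzis and Salamon [5], and I know of no proof other than theirs.

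That proof uses a different echelon chart for each component. In the first chart it analyses the eigenvalues of $X\bar X$ for a complex $2\times2$ matrix $X$. For the second component it constructs a retraction by polar decomposition, contracts one fibre, and transports the contraction by an $SU(2)$-action. Each chart needs a separate proposition showing that no relevant structure lies outside it. The comparison with $\mathcal H$ then quotes [1].

Fino, Parton and Salamon [4] use the description in [5] to study strong KT metrics. More recently, Wehler [7] has studied the Teichmüller and moduli spaces that arise as quotients of spaces of invariant complex structures.

### What is new

The new contribution is the proof. We put the $(2,0)$-forms of both components in a common normal form $n+m+c\bar n$ and deform it to $n+tm+t^2c\bar n$. One polynomial identity shows that this is a path of complex structures. The proof needs no eigenvalue analysis, polar decomposition or transport of fibres, and it uses no result of [1] or [5].

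Section 4 is not needed for the Theorem. It recovers the global coordinates of [5] on the contractible component. It also shows that the other component is homeomorphic to $S^2\times\mathbb R^{10}$, which I have not seen stated.

Several ingredients are borrowed.

- Separating the components by orientation and contracting by scaling come from [5]. The path in Step 3 below is their path $X\mapsto tX$ in other coordinates.
- The expansion of the $(2,0)$-form used in Step 3 appears, within the first chart, in [4, §4].
- Arguments like that of Step 1 for the invariance of the centre appear in Rollenske [6, §3].
- The equation in Step 2 is a form of the Riemann bilinear relation for torus bundles; see Catanese [3, §6].

## 2. Linear algebra

### Standard facts

We recall the usual description of complex structures in dimensions four and two (see [2] for self-duality). Write $e^{jk}=e^j\wedge e^k$. On $\Lambda=\bigwedge^2V^*$, and complex-bilinearly on its complexification $\Lambda^{\mathbb C}$, define a symmetric product by
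$$\sigma\wedge\tau=(\sigma\cdot\tau)\,\Omega\wedge\bar\Omega,\qquad\text{where }\ \Omega\wedge\bar\Omega=4e^{1234}.$$
It has signature $(3,3)$. Indeed, it is positive definite on $\Lambda_+$ and negative definite on $\Lambda_-=\Lambda_+^\perp$, where
$$\Lambda_\pm=\langle e^{12}\pm e^{34},\ e^{13}\pm e^{42},\ e^{14}\pm e^{23}\rangle .$$
We have $\Omega\in\Lambda_+^{\mathbb C}$, $\ \Omega\cdot\Omega=0$ and $\Omega\cdot\bar\Omega=1$.

A form $\alpha\in\Lambda^{\mathbb C}$ is *null* if $\alpha\cdot\alpha=0$. This means that $\operatorname{Re}\alpha$ and $\operatorname{Im}\alpha$ are orthogonal and both have square $\frac12\alpha\cdot\bar\alpha$. If this number is nonzero, they are an oriented basis of a definite plane $P_\alpha\subset\Lambda$. This oriented plane depends only on the line $[\alpha]$. In particular, the null lines in $\Lambda_-^{\mathbb C}$ correspond to the oriented planes in $\Lambda_-\cong\mathbb R^3$, so they form a 2-sphere $S$.

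Orientation signs on $V$ and $Z$ are measured against $J_0$.

**(a)** *Complex structures $A$ on $V$ with orientation $\varepsilon=\pm1$ correspond homeomorphically to lines $[\alpha]$ with $\alpha\cdot\alpha=0$ and $\varepsilon\,\alpha\cdot\bar\alpha>0$.*

Here $\alpha=\alpha^1\wedge\alpha^2$, where $\alpha^1=f^1+if^2$ and $\alpha^2=f^3+if^4$ span the $(1,0)$-forms of $A$. The statement holds because a 2-form is decomposable exactly when it is null, and $\alpha\wedge\bar\alpha=4f^{1234}$.

**(b)** *Such an $A$ is orthogonal if and only if $\alpha\in\Lambda_\varepsilon^{\mathbb C}$.*

Indeed, the orthogonal structures form the $O(4)$-orbit of $[\Omega]$. The group $SO(4)$ acts on $\Lambda_+$ as its full rotation group, hence transitively on the null lines of $\Lambda_+^{\mathbb C}$. A reflection exchanges $\Lambda_+$ and $\Lambda_-$.

**(c)** *Complex structures $B$ on $Z$ with orientation $\varepsilon$ correspond homeomorphically to points $u$ of the open unit disc $\Delta\subset\mathbb C$, through the $(1,0)$-form*
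$$\beta=\omega^3+u\bar\omega^3\quad(\varepsilon=1),\qquad\qquad \beta=\bar\omega^3+u\omega^3\quad(\varepsilon=-1).$$
*Such a $B$ is orthogonal if and only if $u=0$.*

This holds because $\beta=p\omega^3+q\bar\omega^3$ satisfies $\beta\wedge\bar\beta=(|p|^2-|q|^2)\,\omega^3\wedge\bar\omega^3$, and the orthogonal structures on $Z$ are $\pm i$.

### The deformation

**Lemma.** *Let $\alpha=n+m+c\bar n$, where $n,m\in\Lambda^{\mathbb C}$ and $c\in\mathbb C$ satisfy*
$$n\cdot n=0,\qquad n\cdot\bar n=\varepsilon=\pm1,\qquad m\cdot n=m\cdot\bar n=0,\qquad |c|<1 .$$
*If $\alpha\cdot\alpha=0$ and $\varepsilon\,\alpha\cdot\bar\alpha>0$, then the same two conditions hold for*
$$\alpha_t=n+tm+t^2c\,\bar n,\qquad 0\le t\le1 .$$

*Proof.* We have $\alpha_t\cdot\alpha_t=t^2(m\cdot m+2\varepsilon c)=t^2\,\alpha\cdot\alpha=0$, and
$$\varepsilon\,\alpha_t\cdot\bar\alpha_t=1+t^2\varepsilon\,m\cdot\bar m+t^4|c|^2=t^2\,\varepsilon\,\alpha\cdot\bar\alpha+(1-t^2)(1-t^2|c|^2)>0.\qquad\square$$

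## 3. Proof of the Theorem

All homotopies run from $t=1$ to $t=0$.

### Step 1. Reduction to block-diagonal structures

Every $J\in\mathcal C$ preserves $Z$. To see this, let $z\in Z$. Equation (1) gives $[Jz,Jy]=J[Jz,y]$, so the subspace $[Jz,\mathfrak g]$ is $J$-invariant. If $Jz\notin Z$, this subspace equals $Z$, because $\Omega$ is complex-bilinear and nondegenerate. But then $Jz\in JZ=Z$, a contradiction.

With respect to $V\oplus Z$ we can therefore write
$$J=\begin{pmatrix}A&0\\ C&B\end{pmatrix},\qquad A^2=-1,\quad B^2=-1,\quad CA+BC=0 .$$
Equation (1) does not involve $C$, since $Z$ is central and contains all brackets. So replacing $C$ by $tC$ is a strong deformation retraction of $\mathcal C$ onto
$$\mathcal D=\{J\in\mathcal C: C=0\}.$$
An orthogonal $J$ also preserves $Z^\perp=V$, so $\mathcal H\subset\mathcal D$.

### Step 2. The integrability equation

The structure $A\oplus B$ is positively oriented exactly when $A$ and $B$ have the same orientation $\varepsilon$. Describe them by $[\alpha]$ and $u$, as in (a) and (c).

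The forms $\alpha^1,\alpha^2$ are closed. The form $d\beta$ lies in $\Lambda^{\mathbb C}$, so its $(0,2)$-part vanishes exactly when $\alpha\wedge d\beta=0$. Hence $\mathcal D$ is the topological disjoint union of
$$\begin{aligned}
\mathcal D_+&=\{([\alpha],u):\ \alpha\cdot\alpha=0,\ \ \alpha\cdot\bar\alpha>0,\ \ |u|<1,\ \ \alpha\cdot(\Omega+u\bar\Omega)=0\},\\
\mathcal D_-&=\{([\alpha],u):\ \alpha\cdot\alpha=0,\ \ \alpha\cdot\bar\alpha<0,\ \ |u|<1,\ \ \alpha\cdot(\bar\Omega+u\Omega)=0\}.
\end{aligned}$$
By (b) and (c), a point of $\mathcal D_\pm$ lies in $\mathcal H$ exactly when $\alpha\in\Lambda_\pm^{\mathbb C}$ and $u=0$.

### Step 3. The positive component

Let $([\alpha],u)\in\mathcal D_+$. Write $\alpha=p\Omega+m+q\bar\Omega$ with $m\perp\Omega,\bar\Omega$. The integrability equation says that $q=-up$.

If $p=0$, then $q=0$, so $P_\alpha$ and $P_\Omega$ are orthogonal positive definite planes. This is impossible in signature $(3,3)$. We may therefore scale $\alpha$ so that
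$$\alpha=\Omega+m-u\bar\Omega.\tag{2}$$
By the Lemma, with $n=\Omega$ and $c=-u$, the path
$$\big([\Omega+tm-t^2u\bar\Omega],\ t^2u\big)$$
stays in $\mathcal D_+$; the relation $q=-up$ visibly persists along it. The path depends continuously on the starting point and ends at $J_0=([\Omega],0)$. It is constant if it starts there.

If the starting point lies in $\mathcal H$, then $u=0$ and $m\in\Lambda_+^{\mathbb C}\cap\{\Omega,\bar\Omega\}^\perp=\mathbb C\,(e^{12}+e^{34})$. Since $m\cdot m=\alpha\cdot\alpha=0$, this forces $m=0$.

Thus $\mathcal H\cap\mathcal D_+=\{J_0\}$, and this point is a strong deformation retract of $\mathcal D_+$.

### Step 4. The negative component

Since $\bar\Omega+u\Omega\in\Lambda_+^{\mathbb C}$, the integrability equation involves only the $\Lambda_+^{\mathbb C}$-part of $\alpha$. In particular,
$$S\times\Delta\subset\mathcal D_-\qquad\text{and}\qquad\mathcal H\cap\mathcal D_-=S\times\{0\}.$$

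Let $([\alpha],u)\in\mathcal D_-$. The oriented plane $P_\alpha$ is negative definite, so it meets $\Lambda_+$ only in $0$. It therefore projects isomorphically onto an oriented plane in $\Lambda_-$. Write that oriented plane as $P_n$, where $n\in\Lambda_-^{\mathbb C}$ is null and $n\cdot\bar n=-1$.

The $\Lambda_-^{\mathbb C}$-part of $\alpha$ then has the form $pn+q\bar n$. In the bases given by real and imaginary parts, the projection $P_\alpha\to P_n$ has determinant $|p|^2-|q|^2$. It preserves orientation, so $|p|>|q|$. We may therefore scale $\alpha$ so that
$$\alpha=n+m+c\bar n,\qquad m\in\Lambda_+^{\mathbb C},\quad |c|<1.\tag{3}$$
By the Lemma, the path
$$\big([n+tm+t^2c\bar n],\ u\big)$$
stays in $\mathcal D_-$; the integrability equation $m\cdot(\bar\Omega+u\Omega)=0$ is simply multiplied by $t$.

The form $n$ is unique up to a factor $e^{i\theta}$. Changing it multiplies all three terms of (3) by $e^{i\theta}$, so the path does not depend on the choice. Locally $n$ can be chosen continuously, by Gram–Schmidt, so the path depends continuously on the starting point.

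The path ends at $([n],u)\in S\times\Delta$. It is constant if it starts in $S\times\Delta$, since then $[\alpha]=[n]$. Finally, replacing $u$ by $tu$ retracts $S\times\Delta$ onto $S\times\{0\}$.

Thus $\mathcal H\cap\mathcal D_-$ is a 2-sphere and a strong deformation retract of $\mathcal D_-$. Together with Steps 1 and 3, this proves the Theorem. $\qquad\blacksquare$

## 4. Complement: the components themselves

Let $\mathcal C_\pm$ be the component of $\mathcal C$ containing $\mathcal D_\pm$. The normal forms (2) and (3) describe these components completely. Part (i) below is the description in [5, §3]. It refers to the reduced complex structure that $\mathcal C_+$ inherits from the Grassmannian of 3-planes in $\mathfrak g^*\otimes\mathbb C$.

**Corollary.**

(i) *$\mathcal C_+$ is biholomorphic to $\mathcal U\times\mathbb C^2$, where $\mathcal U\subset\mathbb C^4$ is open and star-shaped.*

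(ii) *$\mathcal C_-$ is homeomorphic to $S^2\times\mathbb R^{10}$.*

*Proof.* The structures with given diagonal blocks $A,B$ are those whose $(1,0)$-forms are spanned by $\alpha^1,\alpha^2,\beta+\xi$. Here $\xi\in V^*\otimes\mathbb C$ is arbitrary, and is determined modulo $\alpha^1,\alpha^2$.

(i) The form (2) is null exactly when $u=\frac12m\cdot m$. So $m$ identifies $\mathcal D_+$ with
$$\mathcal U=\big\{m\in\{\Omega,\bar\Omega\}^\perp\cong\mathbb C^4:\ \ |m\cdot m|<2,\ \ 1+m\cdot\bar m+\tfrac14|m\cdot m|^2>0\big\}.$$
This open set is star-shaped by Step 3. Since $\alpha\wedge\bar\Omega\neq0$, the form $\xi$ has a unique representative $x\bar\omega^1+y\bar\omega^2$.

The $(3,0)$-form $\alpha\wedge(\beta+\xi)$ is polynomial in $(m,x,y)$, and its coefficient of $\Omega\wedge\omega^3$ is $1$. Its other coefficients include $x$, $y$ and the four coordinates of $m$. So the bijection $\mathcal U\times\mathbb C^2\to\mathcal C_+$ is holomorphic in both directions.

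(ii) The form $\xi$ always has a unique real representative, so $\mathcal C_-\cong\mathcal D_-\times\mathbb R^4$.

The form (3) is null exactly when $c=\frac12m\cdot m$. The integrability equation says that
$$m=a\,(e^{12}+e^{34})+b\,(\bar\Omega-u\Omega),\qquad a,b\in\mathbb C .$$
Thus $\mathcal D_-$ is the space of data $(n,a,b,u)$, modulo multiplication of $(n,a,b)$ by $e^{i\theta}$, subject to
$$|c|<1,\qquad 1-m\cdot\bar m+|c|^2>0.\tag{4}$$

Since $\Lambda_+$ is positive definite, $m\cdot\bar m\ge|m\cdot m|=2|c|$. So the polynomial $s^2-(m\cdot\bar m)s+|c|^2$ has real roots $0\le s_1\le s_2$. Condition (4) reads $s_1s_2<1$ and $(1-s_1)(1-s_2)>0$, which is equivalent to $s_2<1$.

The function $\rho(m)=\sqrt{s_2}$ is continuous and satisfies $\rho(\lambda m)=|\lambda|\rho(m)$. Hence $m\mapsto m/(1-\rho(m))$, with inverse $m\mapsto m/(1+\rho(m))$, is a homeomorphism from $\mathcal D_-$ onto the same space of data with (4) dropped.

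Identify $S$ with the unit sphere of $\Lambda_-$ by taking oriented normals, so that $P_n$ is the tangent plane at $[n]$. The map
$$(n,a,b)\mapsto\big([n],\ \operatorname{Re}(\bar an),\ \operatorname{Re}(\bar bn)\big)$$
identifies the classes of triples $(n,a,b)$ with the total space of $TS^2\oplus TS^2$. Since $\Delta\cong\mathbb R^2$ and $TS^2\oplus\mathbb R$ is a trivial bundle,
$$\mathcal D_-\cong(TS^2\oplus TS^2)\times\mathbb R^2\cong S^2\times\mathbb R^6 .$$
Therefore $\mathcal C_-\cong S^2\times\mathbb R^{10}$. $\qquad\square$

## References

[1] E. Abbena, S. Garbiero, S. Salamon, *Hermitian geometry on the Iwasawa manifold*, Boll. Un. Mat. Ital. B (7) **11** (1997), 231–249.

[2] M. F. Atiyah, N. J. Hitchin, I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London Ser. A **362** (1978), 425–461.

[3] F. Catanese, *Deformations in the large of some complex manifolds, I*, arXiv:math/0307067.

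[4] A. Fino, M. Parton, S. Salamon, *Families of strong KT structures in six dimensions*, Comment. Math. Helv. **79** (2004), 317–340; arXiv:math/0209259.

[5] G. Ketsetzis, S. Salamon, *Complex structures on the Iwasawa manifold*, Adv. Geom. **4** (2004), 165–179; arXiv:math/0112295.

[6] S. Rollenske, *Geometry of nilmanifolds with left-invariant complex structure and deformations in the large*, arXiv:0901.3120.

[7] K. Wehler, *Classification of 3-dimensional complex nilmanifolds – Teichmüller and moduli spaces*, arXiv:2611.11407.
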